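\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Continuum Directed Random Polymer: A Short Proof of Existence and Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alberts, Khanin and Quastel built a random path measure from the stochastic heat equation. They proved that it shares the H\"older regularity and quadratic variation of Brownian motion, yet is almost surely singular with respect to Wiener measure. We give a short proof of all of this, starting from the chaos series alone. One characteristic function identifies the polymer with the conditional law of a Brownian path, given a white noise to which $\beta$ times the occupation measure of the path has been added. Singularity then follows because the graph of a continuous function has zero area: the noise in the small squares that meet the graph adds up to $\beta$ for the polymer and to $0$ for Brownian motion.
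\end{abstract}

\section{Introduction}

A directed polymer is a random path that is rewarded for visiting the favorable parts of a random medium. On the lattice, one reweights the law of a random walk by the exponential of the energy it collects, multiplied by an inverse temperature $\beta$. In one space and one time dimension there is a continuum counterpart, in which the walk is a Brownian motion and the medium is a space-time white noise. This is the \textbf{continuum directed random polymer} of Alberts, Khanin and Quastel \cite{AKQ}. They define it through its finite dimensional distributions, which are products of solutions to the stochastic heat equation. Their main result is that for every $\beta>0$ and almost every environment, the polymer has H\"older continuous paths of every order below $1/2$, has quadratic variation $t$, and is singular with respect to Wiener measure.

Two routes to the singularity are in the literature. The original one rests on a list of properties of the stochastic heat equation, among them the Chapman--Kolmogorov equations, scaling and shear invariance, and Mueller's positivity theorem \cite{Mueller}. It then shows that a martingale of densities tends to zero, by estimating the mean and variance of its truncated logarithm. Chen, Ouyang, Tindel and Xia \cite{COTX} extend this framework to spatially correlated noise in any dimension. The second route goes through Gaussian multiplicative chaos, which Shamov \cite{Shamov} characterized in terms of random shifts of the underlying field. Clark \cite{Clark} used that language for polymers on diamond lattices. Quastel, Ram\'irez and Vir\'ag \cite{QRV} proved the shift representation for the continuum polymer itself, by solving finite dimensional projections of a Skorokhod equation and passing to the limit in the resulting martingales. Building on their work, Ganguly, Ginsburg and Himwich \cite{GGH} recently showed that polymers at different temperatures are mutually singular. These last two papers are the closest to the present one.

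Our purpose is to give a proof that needs neither the theory of the stochastic heat equation nor that of multiplicative chaos. We take the shift as the \emph{definition}, so that the polymer is a probability measure on continuous paths from the outset. A single characteristic function shows that its finite dimensional distributions are those of \cite{AKQ}. No approximation of the noise is involved, and nonnegativity and consistency of these distributions come out of the computation instead of going into it. Singularity is read off from the noise in a shrinking cover of the graph of the path. The only moment bound in the paper is the one that makes the chaos series converge. Beyond that, we use two basic identities for Wiener chaos and textbook probability.

We emphasize that the contribution is the proof and not the statements. The shift representation is due to \cite{QRV}, and its use for singularity appears in \cite{GGH}. Recognizing a chaos measure by the unusually large values of the field on its support is the classical thick point argument, which goes back to Kahane \cite{Kahane} (see \cite{RV}). Pairing a chaos series with an exponential is a standard device of white noise analysis \cite{HKPS}, and a zero-one law for the positivity of partition functions of shifts is found in \cite{QRV}. No result of these papers is assumed below.

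Section 2 explains the idea informally and is not used later. Section 3 fixes the white noise and computes the Fourier transform of the solution to the stochastic heat equation. The theorems are stated and proved in Section 4, and Section 5 lists some variants with the same proof.

\section{Heuristics and Motivation}

\subsection{A Heuristic Description of the Proof}

Let $\Pl$ be Wiener measure and $Q$ the law of white noise. Formally, the polymer reweights $\Pl$ by the normalized exponential of $\beta\int_0^1 W(t,X_t)\,dt$. This integral is the pairing of $W$ with the occupation measure $\mu_X$, the unit mass spread along the graph of $X$. Tilting a Gaussian law by the exponential of a linear functional translates it. So if we hold the path fixed and regard the weight as a density for the noise, its effect should be to replace $W$ by $W+\beta\mu_X$. This translation makes sense even though the weight does not. It is also easy to detect, since it puts mass $\beta$ on a set of zero area, where white noise has none.

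\subsection{The Discrete Polymer as a Conditional Law}

On the lattice the first half of this picture is Bayes' rule. Let the $\omega(i,x)$ be independent standard Gaussians and let $S$ be an independent walk of length $n$. Add $\beta$ to the environment at the $n$ sites $(i,S_i)$. Given $S$, the new environment has density
\begin{align*}
\exp\Big\{\beta\sum_{i=1}^n\omega(i,S_i)-\tfrac12 n\beta^2\Big\}
\end{align*}
with respect to the old one. Hence the conditional law of $S$, given the new environment, is the polymer measure in that environment. We will carry out the same experiment in the continuum.

\section{The Continuum Stochastic Heat Equation}

\subsection{White Noise and Occupation Measures}

A \emph{square of level $n\ge0$} is a subset of $[0,1)\times\R$ of the form
\begin{align*}
[j2^{-n},(j+1)2^{-n})\times[l2^{-n},(l+1)2^{-n}),\qquad j,l\text{ integers}.
\end{align*}
Let $\mS$ be the real linear span of the indicators of all squares. It is dense in $L^2=L^2([0,1)\times\R)$. The Gram--Schmidt procedure gives an orthonormal sequence $e_1,e_2,\ldots$ in $\mS$ such that each element of $\mS$ is a finite linear combination of the $e_j$.

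An \emph{environment} is a linear functional $W$ on $\mS$. We identify the space $\Omega$ of environments with $\R^\N$ through the coordinates $W(e_j)$, and let $Q$ make these coordinates independent standard Gaussians. Under $Q$, the map $h\mapsto W(h)$ extends by isometry to $L^2$ and is a white noise. For $h\in\mS$, however, $W(h)$ is defined at \emph{every} point of $\Omega$. By Fourier uniqueness in finite dimensions, a finite signed measure on $\Omega$ is determined by the integrals of $e^{iW(h)}$, $h\in\mS$. Each path $X\in C([0,1])$ defines an environment, its occupation measure
\begin{align*}
\mu_X(h)=\int_0^1h(t,X_t)\,dt,\qquad h\in\mS,
\end{align*}
and the map $X\mapsto\mu_X$ is Borel.

Write $I_k$ for the $k$-fold iterated It\^o integral against $W$ over ordered times $u_1<\cdots<u_k$, with $I_0(c)=c$. We use two standard facts \cite{Janson}. For square integrable kernels $g,g'$ on the ordered region, and for real $h\in L^2$,
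\begin{align}
\E_Q[I_k(g)I_l(g')]&=\one\{k=l\}\int gg',\label{isometry}\\
\mE(h):=e^{iW(h)+\|h\|^2/2}&=\sum_{k\ge0}i^kI_k(h^{\otimes k})\quad\text{in }L^2(Q).\label{exponential}
\end{align}

\subsection{The Solution and its Fourier Transform}

Let $\varrho(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Fix $\beta\ge0$, times $0\le s<t\le1$ and points $y,x\in\R$. With $(u_0,z_0)=(s,y)$ and $(u_{k+1},z_{k+1})=(t,x)$, put
\begin{align*}
\varrho_k(u_1,z_1,\ldots,u_k,z_k)=\one\{s<u_1<\cdots<u_k<t\}\prod_{j=0}^k\varrho(u_{j+1}-u_j,z_{j+1}-z_j).
\end{align*}
As in \cite{AKQ}, the solution of $\partial_t\mZ=\frac12\partial_x^2\mZ+\beta W\mZ$ started from $\delta_y$ at time $s$ is defined by
\begin{align}\label{chaos}
\mZ(s,y;t,x)=\sum_{k\ge0}\beta^kI_k(\varrho_k).
\end{align}
The series converges in $L^2(Q)$. Indeed, the identity $\varrho(u,z)^2=(4\pi u)^{-1/2}\varrho(u/2,z)$ and Dirichlet's integral give
\begin{align*}
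\|\varrho_k\|^2=\varrho\big(\tfrac{t-s}{2},x-y\big)\,\frac{(t-s)^{(k-1)/2}}{2^{k+1}\,\Gamma(\frac{k+1}{2})}.
\end{align*}
The sum depends only on the noise between times $s$ and $t$. The kernels depend measurably on $(y,x)$, so we may fix a version that is jointly Borel in $(W,y,x)$. We write $\mZ(s,y;t,*)=\int\mZ(s,y;t,x)\,dx$, and $Z_\beta=\mZ(0,0;1,*)$ for the partition function.

\begin{lemma}\label{fourier}
For every bounded Borel function $h\in L^2$,
\begin{align*}
\E_Q\left[\mE(h)\,\frac{\mZ(s,y;t,x)}{\varrho(t-s,x-y)}\right]=\E\left[\exp\Big\{i\beta\int_s^th(u,X_u)\,du\Big\}\right],
\end{align*}
where on the right $X$ is a Brownian bridge from $(s,y)$ to $(t,x)$.
\end{lemma}

\begin{proof}
By \eqref{isometry}, \eqref{exponential} and \eqref{chaos}, the left side equals
\begin{align*}
\sum_{k\ge0}(i\beta)^k\int\frac{\varrho_k\,h^{\otimes k}}{\varrho(t-s,x-y)}.
\end{align*}
For $s<u_1<\cdots<u_k<t$, the ratio $\varrho_k/\varrho(t-s,x-y)$ is the density of $(X_{u_1},\ldots,X_{u_k})$. The $k$th integral is therefore $\frac1{k!}\E\big[(\int_s^th(u,X_u)\,du)^k\big]$. Since $h$ is bounded, we may sum under the expectation.
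\end{proof}

\section{Construction and Properties of the Polymer}

Let $\P=Q\otimes\Pl$ on $\Omega\times C([0,1])$, where $\Pl$ is standard Wiener measure.

\subsection{Finite Dimensional Distributions}

\begin{definition}\label{def}
For $\beta\ge0$, let $\Pt_\beta$ be the image of $\P$ under the map
\begin{align*}
(W,X)\mapsto(W+\beta\mu_X,\,X).
\end{align*}
The polymer measure $\Pl_\beta^W$ is the regular conditional law of the path, given the environment, under $\Pt_\beta$.
\end{definition}

The conditional law exists because both spaces are Polish. The next theorem shows that it is defined for $Q$ almost every $W$, and that it is the measure of \cite{AKQ}.

\begin{theorem}\label{construction}
Let $\beta\ge0$, $0=t_0<t_1<\cdots<t_k=1$ and $x_0=0$. Under $\Pt_\beta$, the law of $(W,X_{t_1},\ldots,X_{t_k})$ is
\begin{align}\label{joint}
Q(dW)\prod_{j=1}^k\mZ(t_{j-1},x_{j-1};t_j,x_j)\,dx_1\cdots dx_k,
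\end{align}
and the product is strictly positive almost everywhere. Consequently $0<Z_\beta<\infty$ almost surely under $Q$,
\begin{align}\label{biased}
\Pt_\beta(dW\,dX)=Z_\beta\,Q(dW)\,\Pl_\beta^W(dX),
\end{align}
and for $Q$ almost every $W$,
\begin{align}\label{fdd}
\Pl_\beta^W(X_{t_1}\in dx_1,\ldots,X_{t_k}\in dx_k)=\frac1{Z_\beta}\prod_{j=1}^k\mZ(t_{j-1},x_{j-1};t_j,x_j)\,dx_1\cdots dx_k.
\end{align}
\end{theorem}

\begin{proof}
Fix $\vx=(x_1,\ldots,x_k)$. Let $\Pl_\vx$ be the law of the path made of independent Brownian bridges joining the points $(t_j,x_j)$, and set
\begin{align}\label{M}
M(W,\vx)=\prod_{j=1}^k\frac{\mZ(t_{j-1},x_{j-1};t_j,x_j)}{\varrho(t_j-t_{j-1},x_j-x_{j-1})}.
\end{align}
For $h\in\mS$, let $h_j$ be the restriction of $h$ to the strip $[t_{j-1},t_j)\times\R$, so that $\mE(h)=\prod_j\mE(h_j)$. The noises in different strips are independent. Hence $M(\cdot,\vx)$ is integrable, and Lemma \ref{fourier}, applied in each strip, gives
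\begin{align*}
\E_Q\big[e^{iW(h)}M(W,\vx)\big]=e^{-\|h\|^2/2}\,\E_{\Pl_\vx}\big[e^{i\beta\mu_X(h)}\big]=\E_{Q\otimes\Pl_\vx}\big[e^{i(W+\beta\mu_X)(h)}\big].
\end{align*}
By Fourier uniqueness, the signed measure $M(W,\vx)\,Q(dW)$ is the law of $W+\beta\mu_X$ under $Q\otimes\Pl_\vx$. In particular $M(\cdot,\vx)$ is a probability density, and by Lemma \ref{positive} below it is strictly positive $Q$ almost surely.

Now integrate over $\vx$ against the Wiener density of $(X_{t_1},\ldots,X_{t_k})$, which is the product of the denominators in \eqref{M}. This gives \eqref{joint}. The case $k=1$ shows that the environment has law $Z_\beta\,Q$ under $\Pt_\beta$, with $0<Z_\beta<\infty$ almost surely, and this is \eqref{biased}. Conditioning \eqref{joint} on $W$ gives \eqref{fdd}.
\end{proof}

\begin{lemma}\label{positive}
Let $W$ have law $Q$ and let $V$ be an independent random element of $\Omega$. If $W+V$ has a density $M$ with respect to $Q$, then $M>0$ almost surely under $Q$.
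\end{lemma}

\begin{proof}
Let $N=\{M=0\}$, so that $W+V\notin N$ almost surely. Let $g_n$ be the function obtained from $\one_N$ by integrating out the first $n$ coordinates under $Q$. Given $V$ and the coordinates of $W$ beyond the $n$th, the first $n$ coordinates of $W+V$ have a strictly positive Lebesgue density. So the section of $N$ at the remaining coordinates of $W+V$ is almost surely Lebesgue null. This says that $g_n(W+V)=0$ almost surely, that is, $\E_Q[Mg_n]=0$. By backward martingale convergence and Kolmogorov's zero-one law, $g_n\to Q(N)$ almost surely under $Q$. Dominated convergence gives $Q(N)=Q(N)\E_Q[M]=0$.
\end{proof}

Integrating out $x_k$ in \eqref{fdd} gives the formula of \cite[Definition 4.1]{AKQ}. A measure on $C([0,1])$ is determined by its marginals at dyadic times in $(0,1)$, and there are only countably many of these marginals. So the two constructions agree for $Q$ almost every $W$. Taking ratios of the marginals also shows that the positions at successive times form a Markov chain, with transition densities $\mZ(s,y;t,x)\mZ(t,x;1,*)/\mZ(s,y;1,*)$ for $s<t<1$. Following \cite{AKQ}, we write $\P_\beta(dW\,dX)=Q(dW)\Pl_\beta^W(dX)$. By \eqref{biased}, \emph{the measures $\P_\beta$ and $\Pt_\beta$ have the same null sets}.

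\begin{remark}
The field $\mZ$ has a jointly continuous version that satisfies the Chapman--Kolmogorov equations for all arguments at once \cite{AKQ,AJRS}. We neither use nor reprove this. With that version, \eqref{fdd} holds for all choices of times outside a single null set. Indeed, its two sides agree at dyadic times and are weakly continuous in the times, the left by continuity of paths and the right by Scheff\'e's lemma.
\end{remark}

\subsection{H\"older Continuity and Quadratic Variation}

\begin{theorem}\label{paths}
Let $\beta\ge0$. For $Q$ almost every $W$, the following hold $\Pl_\beta^W$ almost surely. The path is H\"older continuous of every order $\delta<1/2$, and for all $t\in[0,1]$,
\begin{align*}
\lim_{n\to\infty}\sum_{k=1}^{\lfloor2^nt\rfloor}\big(X_{k2^{-n}}-X_{(k-1)2^{-n}}\big)^2=t.
\end{align*}
\end{theorem}

\begin{proof}
The map in Definition \ref{def} does not change the path, so $X$ is a Brownian motion under $\Pt_\beta$. Both properties hold almost surely for Brownian motion \cite[Chapter 1]{MP}. They therefore hold $\Pt_\beta$ almost surely, and so $\P_\beta$ almost surely.
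\end{proof}

\subsection{Singularity with Respect to Wiener Measure}

For $X\in C([0,1])$, let $A_n(X)$ be the union of the finitely many squares of level $n$ that meet the graph of $X$. The total noise in these squares is
\begin{align*}
H_n(W,X)=W(\one_{A_n(X)}).
\end{align*}
This is defined for every pair $(W,X)$. It is a Borel function, because each square is a countable union of compact sets, and the paths whose graph meets a given compact set form a closed set.

\begin{theorem}\label{singular}
Let $\beta\ge0$. For $Q$ almost every $W$,
\begin{align*}
\Pl_\beta^W\Big(\lim_{n\to\infty}H_n(W,X)=\beta\Big)=1\qquad\text{and}\qquad\Pl\Big(\lim_{n\to\infty}H_n(W,X)=0\Big)=1.
\end{align*}
In particular, if $\beta>0$ then $\Pl_\beta^W$ is almost surely singular with respect to Wiener measure, and $\P_\beta$ is singular with respect to $\P$.
\end{theorem}

\begin{proof}
Fix $X$. The sets $A_n=A_n(X)$ decrease, and by uniform continuity their areas satisfy
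\begin{align*}
|A_n|\le\sup_{|t-s|\le2^{-n}}|X_t-X_s|+2\cdot2^{-n}\longrightarrow0.
\end{align*}
Under $Q$, the sequence $H_n(W,X)$ is centered Gaussian with covariance $|A_m\cap A_n|=\min(|A_m|,|A_n|)$. It thus has the law of a standard Brownian motion read at the times $|A_n|$, and it tends to $0$ almost surely. By Fubini's theorem, $\P(H_n\to0)=1$.

The graph of $X$ over $[0,1)$ lies in $A_n(X)$, so $\mu_X(\one_{A_n(X)})=1$ and
\begin{align*}
H_n(W+\beta\mu_X,X)=H_n(W,X)+\beta.
\end{align*}
Hence $\Pt_\beta(H_n\to\beta)=\P(H_n\to0)=1$, and so $\P_\beta(H_n\to\beta)=1$. Conditioning on $W$ under $\P_\beta$ and under $\P$ gives the two claims.
\end{proof}

In \cite[Theorem 4.5]{AKQ} the singularity is stated in terms of a martingale, and this form follows directly. Let $\F_n$ be generated by $W$ and the $X_{k2^{-n}}$, $0\le k\le2^n$. Let $M_n$ be the product \eqref{M} with $t_j=j2^{-n}$ and $x_j=X_{j2^{-n}}$.

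\begin{corollary}\label{martingale}
For every $\beta\ge0$, the sequence $M_n$ is a strictly positive martingale with respect to $\F_n$ and $\P$. If $\beta>0$, then $M_n\to0$ almost surely under $\P$.
\end{corollary}

\begin{proof}
By \eqref{joint}, $M_n$ is the density of $\Pt_\beta$ with respect to $\P$ on $\F_n$, and it is almost surely positive. So it is a martingale and has a limit $M_\infty$. Fatou's lemma gives $\E_\P[M_\infty\one_F]\le\Pt_\beta(F)$ for $F\in\bigcup_n\F_n$, and the monotone class theorem extends this to all Borel sets $F$. For $\beta>0$, take $F=\{H_n\to0\}$. Then $\P(F)=1$ and $\Pt_\beta(F)=0$, so $\E_\P[M_\infty]=0$.
\end{proof}

\section{Generalizations}

\subsection{Point-to-Point Polymers and Other Lengths}

To fix the endpoint at $x$, replace $\Pl$ in Definition \ref{def} by the law of the Brownian bridge from $(0,0)$ to $(1,x)$. The proof of Theorem \ref{construction} treats each $\vx$ separately, so we may keep $x_k=x$ and integrate only over the other coordinates. The environment then has density $\mZ(0,0;1,x)/\varrho(1,x)$, and the conditional law of the path is the point-to-point polymer. Theorems \ref{paths} and \ref{singular} hold with the bridge in place of Wiener measure, by the same proofs. For polymers of length $T$, stretch the squares in time by the factor $T$. The occupation measure then has mass $T$, and $H_n$ converges to $\beta T$.

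\subsection{Other Reference Measures}

The first paragraph of the proof of Theorem \ref{singular} applies to every continuous path. So for any fixed probability measure $\nu$ on $C([0,1])$ and any $\beta>0$, the polymer is almost surely singular with respect to $\nu$. The theorem also shows that, for fixed $\beta\ne\beta'$, the measures $\Pl_\beta^W$ and $\Pl_{\beta'}^W$ are almost surely carried by the disjoint sets $\{H_n\to\beta\}$ and $\{H_n\to\beta'\}$. This recovers the mutual singularity across temperatures proved in \cite{GGH}. These sets have to depend on $W$, since the proof of Theorem \ref{paths} shows that any fixed set of full Wiener measure almost surely has full polymer measure.

\begin{thebibliography}{HKPS93}

\bibitem[AJRS22]{AJRS}
T.~Alberts, C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
The Green's function of the parabolic Anderson model and the continuum directed polymer.
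arXiv:2208.11255.

\bibitem[AKQ14]{AKQ}
T.~Alberts, K.~Khanin and J.~Quastel.
The continuum directed random polymer.
\emph{J. Stat. Phys.} 154 (2014), 305--326. arXiv:1202.4403.

\bibitem[Cla18]{Clark}
J.~T. Clark.
Continuum directed random polymers on disordered hierarchical diamond lattices.
arXiv:1802.03834.

\bibitem[COTX26]{COTX}
L.~Chen, C.~Ouyang, S.~Tindel and P.~Xia.
A class of $d$-dimensional directed polymers in a Gaussian environment.
arXiv:2603.06574.

\bibitem[GGH26]{GGH}
S.~Ganguly, V.~Ginsburg and Z.~Himwich.
Temperature chaos in directed polymers.
arXiv:2607.18194.

\bibitem[HKPS93]{HKPS}
T.~Hida, H.-H. Kuo, J.~Potthoff and L.~Streit.
\emph{White Noise: An Infinite Dimensional Calculus}.
Kluwer, 1993.

\bibitem[Jan97]{Janson}
S.~Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, 1997.

\bibitem[Kah85]{Kahane}
J.-P. Kahane.
Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

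\bibitem[MP10]{MP}
P.~M\"orters and Y.~Peres.
\emph{Brownian Motion}.
Cambridge University Press, 2010.

\bibitem[Mue91]{Mueller}
C.~Mueller.
On the support of solutions to the heat equation with noise.
\emph{Stochastics Stochastics Rep.} 37 (1991), 225--245.

\bibitem[QRV22]{QRV}
J.~Quastel, A.~Ram\'irez and B.~Vir\'ag.
KPZ fluctuations in the planar stochastic heat equation.
arXiv:2210.13607.

\bibitem[RV14]{RV}
R.~Rhodes and V.~Vargas.
Gaussian multiplicative chaos and applications: a review.
\emph{Probab. Surv.} 11 (2014), 315--392.

\bibitem[Sha16]{Shamov}
A.~Shamov.
On Gaussian multiplicative chaos.
\emph{J. Funct. Anal.} 270 (2016), 3224--3261. arXiv:1407.4418.

\end{thebibliography}

\end{document}
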